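\documentclass[12pt]{article}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm}
\newcommand\bR{{\mathbb R}}
\newcommand\cA{{\mathcal A}}
\newcommand\cE{{\mathcal E}}
\newcommand\cJ{{\mathcal J}}
\newcommand\cR{{\mathcal R}}
\newcommand\MW{{\rm MW}}
\newcommand\corr{{\rm corr}}
\newcommand\ve{\varepsilon}
\newcommand\Tr{\operatorname{Tr}}
\newcommand\mes{\operatorname{mes}}
\newcommand\supp{\operatorname{supp}}
\newcommand\sign{\operatorname{sign}}
\newcommand\dist{\operatorname{dist}}
\newcommand\tn[1]{|\!|\!|#1|\!|\!|}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Optimal remainder estimates for the two-dimensional Schr\"odinger operator with an ultra-strong degenerating magnetic field}
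\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study local spectral asymptotics for a two-dimensional Schr\"odinger operator whose magnetic field vanishes to order $\nu-1$ along a curve. Ivrii obtained the remainder estimate $O(\mu^{-1/\nu}h^{-1})$ under a finite type condition when $\mu\le\epsilon h^{-\nu}$, where $h$ is the Planck parameter and $\mu$ the coupling parameter. We prove it in the remaining range $\mu\asymp h^{-\nu}$, where for analytic coefficients no non-degeneracy condition is needed. For general smooth coefficients we prove the estimate $O(h^{-\delta})$ in this range and show that it cannot be improved. The main step is to show that every eigenvalue of $D_t^2+(t^\nu/\nu-\xi)^2$ has exactly one critical point, which is a non-degenerate minimum. For $\nu=2$ this was conjectured by Helffer and L\'eautaud.
\end{abstract}

\setcounter{section}{-1}
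\section{Introduction}
\setcounter{subsection}{-1}
\subsection{Preface}

The subject of this paper is the operator
\begin{equation}\label{A}
A=\frac12\Bigl(\sum_{j,k}P_jg^{jk}(x)P_k-V\Bigr),\qquad P_j=hD_j-\mu V_j,
\end{equation}
in dimension two, with a magnetic field vanishing to order $\nu-1\ge1$ on a curve. Ivrii \cite{I} derived its local spectral asymptotics for $1\le\mu\le Ch^{-\nu}$; for larger $\mu$ the spectral projector is negligible. Two questions were left open.

The first concerns the \emph{ultra-strong\/} field $\mu\asymp h^{-\nu}$. Here the answer depends on the critical points of the eigenvalues of a one-dimensional operator with no small parameter, and these were not understood. The second is whether the sharp remainder estimate holds for all smooth potentials, or whether the additional term $h^{-\delta}$ of \cite{I} is really present. We settle both.

\subsection{Assumptions and notations}

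Let $A$ be self-adjoint in $L^2(X)$, $X\subset\bR^2$. We assume that $C_0^\infty(\Omega)\subset D(A)$ for an open set $\Omega\subset X$, and that $A$ acts there by (\ref{A}). The coefficients are real, smooth and independent of $h,\mu$, and $(g^{jk})>0$. Nothing is assumed outside $\Omega$. Put $g=\det(g^{jk})^{-1}$ and $F=g^{-1/2}(\partial_1V_2-\partial_2V_1)$. We assume that $F$ vanishes on a smooth curve $\Sigma$ to order exactly $\nu-1$, where $\nu\ge2$ is an integer.

In Fermi coordinates $(d,\sigma)$ along the suitably oriented curve $\Sigma$, the magnetic form has density $d^{\nu-1}\varkappa(d,\sigma)$ with $\varkappa>0$. Put $\omega=\varkappa(0,\sigma)^{2/(\nu+1)}$ and introduce smooth coordinates by
\[
\frac{dx_2}{d\sigma}=\omega^{1/2},\qquad \frac{x_1^\nu}\nu=\omega^{-1/2}\int_0^dr^{\nu-1}\varkappa(r,\sigma)\,dr,\qquad \sign x_1=\sign d .
\]
After a gauge transformation,
\begin{equation}\label{normal}
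V_1=0,\qquad V_2=x_1^\nu/\nu,\qquad g^{jk}(0,x_2)=\omega(x_2)\delta^{jk}.
\end{equation}
The unitary change of variables adds a smooth potential $h^2V_0$ to $2A$, and we keep this term. Our statements are local, so we let $\Omega$ be a rectangle $(-a,a)\times I_0$ in these coordinates, with coefficients smooth up to its boundary. Put
\[
W(x_2)=\frac{V(0,x_2)}{\omega(x_2)},\qquad \ve=\Bigl(\frac h\mu\Bigr)^{\frac1{\nu+1}},\qquad \Lambda=\frac{\ve^2}{h^2}=(\mu h^\nu)^{-\frac2{\nu+1}} .
\]
The normalization (1.21) of \cite{I} corresponds to $\omega=1$.

Let $\lambda_1(\xi)<\lambda_2(\xi)<\dots$ be the eigenvalues of
\begin{equation}\label{H}
H(\xi)=D_t^2+(t^\nu/\nu-\xi)^2\quad\text{in }L^2(\bR),\qquad\text{and}\quad\lambda_n^*=\min_\xi\lambda_n(\xi).
\end{equation}
The magnetic Weyl expression is
\[
\cE^\MW(x)=(2\pi h)^{-1}\mu|F|\sqrt g\;\#\{j\ge0:(2j+1)\mu h|F|<V\}.
\]
We write $\cE_0^\MW$ for the same expression with $g=1$, $F=x_1^{\nu-1}$, $V=W(x_2)$. In our scaling the correction term (3.42) of \cite{I} is
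\[
\cE^\MW_\corr(x_2)={\mathcal N}(x_2)-\int_\bR\cE_0^\MW\,dx_1,\qquad
{\mathcal N}(x_2)=\frac1{2\pi\ve}\sum_n\mes\{\xi:\lambda_n(\xi)<\Lambda W(x_2)\}.
\]
Let $e(x,y,0)$ be the Schwartz kernel of the spectral projector of $A$ for $(-\infty,0)$. For $\psi\in C_0^\infty(\Omega)$ we estimate
\begin{equation}\label{R}
\cR^*=\Bigl|\int\bigl(e(x,x,0)-\cE^\MW(x)\bigr)\psi(x)\,dx-\int\cE^\MW_\corr(x_2)\psi(0,x_2)\,dx_2\Bigr|.
\end{equation}

\subsection{Results}

We first recall Theorem 0.1 of \cite{I}. Let $V\ge\epsilon_0>0$, $\omega=1$, and let $\psi$ be supported close to $\Sigma$. For $\mu\le h^{-\nu/3}$ the remainder is $O(\mu^{-1/\nu}h^{-1})$ with no correction term. For $h^{-\nu/3}\le\mu\le Ch^{-\nu}$ the theorem states that
\begin{equation}\label{old}
\cR^*\le C\mu^{-1/\nu}h^{-1}+Ch^{-\delta}
\end{equation}
for every $\delta>0$. The last term can be omitted if $\mu\le\epsilon h^{-\nu}$, with a small $\epsilon>0$, and $W$ is of finite type:
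\begin{equation}\label{type}
\sum_{1\le k\le m}|W^{(k)}|\ge\epsilon_0 .
\end{equation}
For $\mu\ge\epsilon h^{-\nu}$ it is omitted under condition (4.16) of \cite{I}, which reads
\begin{equation}\label{strong}
|\Lambda W(x_2)-\lambda_n(\xi)|+|W'(x_2)|\ge\epsilon_0\qquad\forall n,\xi,x_2 .
\end{equation}
This condition excludes every critical point of $W$ at which ${\mathcal N}\ne0$. In particular it fails on a closed curve $\Sigma$ whenever the principal part is non-zero. The other results for the ultra-strong field \cite[Propositions 4.12, 4.13]{I}, including (\ref{old}) in this range, depend on unproved properties (4.17), $(4.18)_2$ of the critical points of $\lambda_n$.

\begin{theorem}\label{main}
Fix any $0<c_0<C_0$. Let $c_0h^{-\nu}\le\mu\le C_0h^{-\nu}$ and let $h$ be small. No condition on the sign of $V$ is imposed.

\smallskip\noindent
(i) Suppose that $W$ is constant, or that for some fixed $m$ and $\epsilon_0>0$
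\begin{equation}\label{weak}
|\Lambda W(x_2)-\lambda_n^*|+\sum_{1\le k\le m}|W^{(k)}(x_2)|\ge\epsilon_0\qquad\forall n,x_2 .
\end{equation}
Then $\cR^*\le C$. In particular this holds under $(\ref{type})$, under $(\ref{strong})$, and for every real-analytic $W$.

\smallskip\noindent
(ii) In all cases $\cR^*\le C_\delta h^{-\delta}$ for every $\delta>0$.
\end{theorem}

In this range $\mu^{-1/\nu}h^{-1}\asymp1$. Together with the quoted result for $\mu\le\epsilon h^{-\nu}$ we obtain

\begin{corollary}\label{cor}
In the setting of \cite{I} recalled above, condition $(\ref{type})$ alone implies $\cR^*\le C\mu^{-1/\nu}h^{-1}$ in the whole range $h^{-\nu/3}\le\mu\le C_0h^{-\nu}$.
\end{corollary}

One would like to remove (\ref{type}) as well. This is impossible. The term $h^{-\delta}$ cannot be replaced by any function which grows more slowly than all powers of $1/h$.

\begin{theorem}\label{sharp}
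Let $\nu\ge2$, $\epsilon>0$, and let $\Xi(h)>0$ be $O(h^{-\delta})$ for every $\delta>0$. There exist an operator $(\ref{A})$ with smooth coefficients, $V\ge\frac12$ and $\omega=1$, a function $\psi$, a constant $c>0$, and a sequence $(h_j,\mu_j)$ with $h_j\to0$ and $c\le\mu_jh_j^\nu\le\epsilon$, along which $\cR^*\ge\Xi(h_j)$.
\end{theorem}

Both theorems rest on the following one.

\begin{theorem}\label{band}
For all integers $\nu\ge2$, $n\ge1$ the function $\lambda_n$ has exactly one critical point $\xi_n^*$, and $\lambda_n''(\xi_n^*)>0$. If $\nu$ is odd, then $\xi_n^*=0$.
\end{theorem}

\begin{remark}
(i) The family (\ref{H}) goes back to Montgomery \cite{Mo}. After the work of Pan and Kwek \cite{PK}, uniqueness and non-degeneracy of the global minimum of $\lambda_1$ were proved by Helffer \cite{He} for $\nu=2$, and in \cite{HP,FP} for the other $\nu$. For $\nu=2$, Helffer and L\'eautaud \cite{HL} proved Theorem \ref{band} for $n=1$, for large $n$, and with numerical assistance for $n=2$. They conjectured it for all $n$.

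\smallskip\noindent
(ii) The ultra-strong case corresponds to the low-energy regime of the purely magnetic Laplacian. For eigenvalue expansions and dimensional reduction in that regime see \cite{BHR,Be}.

\smallskip\noindent
(iii) The constants in Theorem \ref{main} depend on $c_0$. We do not reprove the results of \cite{I} for $\mu h^\nu\to0$, and for constant $W$ we make no new claim in that limit. Only Corollary \ref{cor} uses a result of \cite{I}.
\end{remark}

\subsection{Plan}

Section 1 proves Theorem \ref{band} by writing $\lambda_n''$ at a critical point as a sum of three non-negative terms. Section 2 removes the forbidden zone and reduces the problem to finitely many scalar operators. Section 3 gives the remainder estimate for one such operator. Theorem \ref{main} is proved in Section 4 and Theorem \ref{sharp} in Section 5.

Below $c,C,K$ are positive constants which may change from line to line, and $\|\cdot\|_2$ is the Hilbert--Schmidt norm.

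\section{Pilot-model}

\subsection{Preliminary notes}

The operators $H(\xi)$ form an analytic family with compact resolvent and simple eigenvalues. We choose real normalized eigenfunctions $u_n(t,\xi)$, smooth in $\xi$ with values in the Schwartz space ${\mathcal S}(\bR)$. The reduced resolvents preserve ${\mathcal S}(\bR)$. In this section
\[
z=t^\nu/\nu-\xi,\qquad F=z'=t^{\nu-1}.
\]

\begin{proposition}\label{poly}
Uniformly in $\xi$,
\begin{equation}\label{conf}
\|\langle t\rangle^{1/2}f\|^2\le C\langle(H(\xi)+1)f,f\rangle .
\end{equation}
Each of $|\xi|$, $n$, and any fixed Schwartz seminorm of $u_n(\cdot,\xi)$ is at most $C(1+\lambda_n(\xi))^K$.
\end{proposition}

\begin{proof}
Let $b=(t/\langle t\rangle)^{\nu-1}$. Then $bF\ge c\langle t\rangle-C$, and
\[
\int bF|f|^2=-\int z\,(b|f|^2)'\le C\bigl(\|f'\|^2+\|zf\|^2+\|f\|^2\bigr).
\]
This gives (\ref{conf}). Hence half of the mass of $u_n$ lies in $\{|t|\le C(1+\lambda_n)\}$. Since $\|zu_n\|^2\le\lambda_n$, we get $|\xi|\le C(1+\lambda_n)^\nu$. The inequality $H(\xi)\ge D_t^2+t^2-C(1+\xi^2)$ then bounds $n$. Finally, $z^2-\lambda_n\ge1$ for $|t|\ge C(1+\lambda_n)$, so beyond this point $u_n$ decays exponentially with rate at least $1$. Its derivatives are estimated from the equation.
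\end{proof}

\subsection{Critical points}

Let $\xi$ be a critical point of $\lambda=\lambda_n$. We work on the interval $\Gamma=(0,\infty)$ if $\nu$ is even and on $\Gamma=\bR$ if $\nu$ is odd. For even $\nu$ the function $u_n$ is even or odd in $t$. For odd $\nu$ the symmetry $(t,\xi)\mapsto(-t,-\xi)$ shows that $\lambda$ is even, and we may assume $\xi\ge0$.

Let $u$ be $u_n$ normalized in $L^2(\Gamma)$, and let $\dot u=\partial_\xi u$. Primes on functions of $t$ denote $t$-derivatives. The Feynman--Hellmann formula is $\lambda'=-2\int_\Gamma zu^2$. So at the critical point
\begin{equation}\label{FH}
\int_\Gamma zu^2=0,\qquad \tfrac12\lambda''=\int_\Gamma(u^2-2zu\dot u),\qquad \dot u''=(z^2-\lambda)\dot u-2zu .
\end{equation}
Thus $z$, which is strictly increasing on $\Gamma$, has a zero $t_0\in\Gamma$, and $t_0\ge0$. Put
\[
w=u\dot u'-u'\dot u,\qquad Y=u'^2+(\lambda-z^2)u^2,\qquad G=u'\dot u'+(\lambda-z^2)u\dot u .
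\]
Then
\begin{equation}\label{der}
w'=-2zu^2,\qquad Y'=Fw',\qquad G'=-2zuu'-2zFu\dot u,\qquad Gu=Y\dot u+wu' .
\end{equation}
The formula for $Y'$ also underlies the integration by parts identity of \cite{PK,HL}.

The Wronskian $w$ vanishes at both ends of $\Gamma$. The zeros of $u$ are isolated, so $w$ is strictly increasing before $t_0$ and strictly decreasing after $t_0$. In particular $w>0$ on $\Gamma$. Integration by parts gives
\[
Y-Fw=\int_t^\infty F'w\quad(t\ge0),\qquad\quad Y-Fw=-\int_{-\infty}^tF'w\quad(t\le0,\ \nu\text{ odd}).
\]
Therefore $Y>Fw\ge0$ on $\overline\Gamma$. So the function
\[
f=w/Y
\]
is smooth on $\overline\Gamma$ and satisfies $0\le Ff<1$. For even $\nu$ we also have $f(0)=0$.

\begin{proposition}\label{ident}
At a critical point,
\begin{equation}\label{second}
\tfrac12\lambda''=\int_\Gamma(1-Ff)^2u^2\,dt+\int_\Gamma Yf'^2\,dt+\int_\Gamma zF'f^2u^2\,dt .
\end{equation}
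\end{proposition}

\begin{proof}
By (\ref{der}), $Yf'=-2zu^2(1-Ff)$, and hence $f'G=-2zu(1-Ff)(\dot u+fu')$. Adding $fG'$ we get
\[
(fG)'=-2zu\dot u-2z(2f-Ff^2)uu' .
\]
On the other hand,
\[
\bigl(z(2f-Ff^2)u^2\bigr)'=\bigl(1-(1-Ff)^2\bigr)u^2-Yf'^2-zF'f^2u^2+2z(2f-Ff^2)uu' .
\]
Add these identities and integrate over $\Gamma$. There are no boundary terms, because $f$ is bounded, $u$ and $\dot u$ are Schwartz functions, and $f(0)=0$ for even $\nu$. Now (\ref{FH}) gives (\ref{second}).
\end{proof}

\begin{proposition}\label{pos}
The last integral in $(\ref{second})$ is strictly positive.
\end{proposition}

\begin{proof}
For $0<y<w(t_0)$ let $t_-<t_0<t_+$ be the two solutions of $w(t)=y$. Use $zu^2=-w'/2$ and substitute $y=w(t)$ on each side of $t_0$:
\[
\int_\Gamma zF'f^2u^2\,dt=\frac12\int_0^{w(t_0)}y^2\Bigl(\frac{F'(t_+)}{Y(t_+)^2}-\frac{F'(t_-)}{Y(t_-)^2}\Bigr)dy .
\]
If $t_-\le0$, then $\nu$ is odd and $F'(t_-)\le0<F'(t_+)$. If $t_->0$, then $0<F'(t_-)\le F'(t_+)$, and
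\[
Y(t_+)-Y(t_-)=\int_{t_-}^{t_+}F\,(w-y)'\,dt=-\int_{t_-}^{t_+}F'\,(w-y)\,dt<0 .
\]
In both cases the integrand is positive.
\end{proof}

\begin{proof}[Proof of Theorem \ref{band}]
By Proposition \ref{poly}, $\lambda_n\to\infty$ as $|\xi|\to\infty$, so a critical point exists. By Propositions \ref{ident} and \ref{pos}, $\lambda_n''>0$ at every critical point. Two critical points would have a local maximum between them, so there is only one. For odd $\nu$ it is $0$, since $\lambda_n$ is even.
\end{proof}

\section{Reduction to one dimension}

\subsection{Preliminary notes. Forbidden zone}

From now on $\Lambda\asymp1$ and $\ve\asymp h$. Put $x_1=\ve t$, $x_2=s$, $\pi_1=D_t$, $\pi_2=\ve D_s-t^\nu/\nu$. After this unitary rescaling, in $\Omega$ we have
\begin{equation}\label{scaled}
\cA:=2\Lambda A=\sum_{j,k}\pi_jg^{jk}(\ve t,s)\pi_k-\Lambda V(\ve t,s)+\ve^2V_0(\ve t,s).
\end{equation}
Let $E_-$ and $E_+$ be the spectral projectors of $\cA$ for $(-\infty,0)$ and $[0,\infty)$. Let $L=\pi_1^2+\pi_2^2=H(\ve D_s)$, acting in $L^2(\bR^2)$.

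The next inequality is a variant of a familiar argument for spectral subspaces (cf.\ \cite{DK}).

\begin{proposition}\label{quasi}
Let $\Phi(r)$, $r\ge0$, be $C^1$ with values in $D(\cA)$, and let $\|\Phi(r)\|\to0$ as $r\to\infty$. Then
$\|E_\mp\Phi(0)\|\le\int_0^\infty\|(\partial_r\pm\cA)\Phi(r)\|\,dr$.
\end{proposition}

\begin{proof}
The operators $e^{\pm r\cA}E_\mp$ are contractions. Integrate the derivative of $e^{\pm r\cA}E_\mp\Phi(r)$.
\end{proof}

\begin{proposition}\label{apriori}
For real $\chi\in C_0^\infty(\Omega)$ and integers $a,b,k\ge0$,
\[
\|t^a\partial_t^b(\ve\partial_s)^k\chi E_-\|_2^2\le C\ve^{-1}.
\]
\end{proposition}

\begin{proof}
We first bound the operator norms. Let $u=E_-u$ have bounded spectral support, and put $u(r)=e^{r\cA}u$ for $r\ge0$. Then $\|u(r)\|\le\|u\|$. By (\ref{conf}),
\[
\langle\cA f,f\rangle\ge c\langle Lf,f\rangle-C\|f\|^2\ge c\|\langle t\rangle^{1/2}f\|^2-C\|f\|^2,\qquad f\in C_0^\infty(\Omega).
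\]
Let $p=\langle t\rangle^a\chi$ with $a\ge1$, and let $\chi_1\in C_0^\infty(\Omega)$ equal $1$ on $\supp\chi$. Since $\ve\langle t\rangle\le C$ in $\Omega$, we have $|\partial_tp|+|\ve\partial_sp|\le C\langle t\rangle^{a-1}|\chi_1|$. The localization formula gives
\[
\partial_r\|pu(r)\|^2=2\operatorname{Re}\langle\cA u(r),p^2u(r)\rangle\ge\|pu(r)\|^2-C\|\langle t\rangle^{a-1}\chi_1u(r)\|^2 .
\]
For fixed $\ve$ the function $\|pu(r)\|$ is bounded on $[0,\infty)$. Hence $\|pu\|\le C\sup_r\|\langle t\rangle^{a-1}\chi_1u(r)\|$. By induction, $\|\langle t\rangle^a\chi E_-\|\le C$ for all $a$ and $\chi$.

In the variables $(t,s/\ve)$, with time $-r$, the equation $\partial_ru=\cA u$ is uniformly parabolic. Its coefficients and their derivatives grow at most polynomially in $t$. Interior estimates bound each derivative of $u(0)$ by a power of $\langle t\rangle$ times a local $L^2$-norm of $u(r)$, $0\le r\le1$. So all operators in the statement have norm $O(1)$.

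Finally, let $M=D_t^2+t^2+(\ve D_s)^2$, and let $\chi_2(s)\in C_0^\infty$ equal $1$ on $\supp\chi$. Then $\|\chi_2M^{-2}\|_2^2\le C/\ve$. If $Q$ is the operator in the statement, then $Q=\chi_2M^{-2}\cdot M^2Q$ and $\|M^2Q\|\le C$.
\end{proof}

Fix a constant $C_1\ge2+2\Lambda\sup|W|$, valid for all $\Lambda$ under consideration.

\begin{proposition}\label{forb}
$\|{\bf1}_{(C_1,\infty)}(L)\chi E_-\|_2\le C$.
\end{proposition}

\begin{proof}
By Proposition \ref{apriori}, $\|L^k\chi E_-\|_2^2\le C_k/\ve$ for all $k$. So the part $L>\ve^{-\delta}$ is negligible for any fixed $\delta>0$. By Plancherel's formula the squared norm of the remaining part is
\begin{equation}\label{planch}
\frac1{2\pi\ve}\sum_n\int_{C_1<\lambda_n(\xi)\le\ve^{-\delta}}\|E_-\chi e^{is\xi/\ve}u_n(t,\xi)\|^2\,d\xi .
\end{equation}
Put $\beta(s)=\omega(\lambda_n(\xi)-\Lambda W)\ge c$ and $\Phi(r)=\chi e^{-r\beta}e^{is\xi/\ve}u_n$. In $(\partial_r+\cA)\Phi$ the leading terms cancel, and every other term has a factor $\ve$ or $\ve t$. By Proposition \ref{poly} the norm of this function is at most $C\ve\lambda_n^K(1+r)^2e^{-cr}$. Propositions \ref{quasi} and \ref{poly} now bound (\ref{planch}) by $C\ve^{1-K\delta}$, with $K$ independent of $\delta$. Take $\delta$ small.
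\end{proof}

\subsection{Separation of bands}

We may assume that $\psi$ is real. Put $\psi_0(s)=\psi(0,s)$. Let $I_1\subset I_0$ be a compact interval whose interior contains $\supp\psi_0$. Let $\chi=1$ near $\supp\psi\cup(\{0\}\times I_1)$.

Choose $N$ so that $\lambda_n^*>C_1$ for $n>N$. Choose $\varphi\in C_0^\infty(\bR;[0,1])$, with $\sqrt{1-\varphi^2}$ smooth, equal to $1$ on an interval which contains the sets $\{\lambda_n\le\lambda_n^*+C_1\}$, $n\le N$. Define Fourier multipliers
\[
K_n=\varphi(\ve D_s)u_n(t,\ve D_s):L^2(\bR)\to L^2(\bR^2).
\]

\begin{proposition}\label{sep}
$\displaystyle\int e(x,x,0)\psi\,dx=\sum_{n\le N}\Tr\bigl(\psi_0K_n^*\chi E_-\chi K_n\bigr)+O(1)$.
\end{proposition}

\begin{proof}
The left side is $\Tr(Q^*\psi Q)$ with $Q=\chi E_-$. Since $|\psi-\psi_0|\le C\ve|t|$, Proposition \ref{apriori} allows us to replace $\psi$ by $\psi_0$ with an error $O(1)$. The operator $K_0=(1-\sum_{n=1}^NK_nK_n^*)^{1/2}$ is a Fourier multiplier with a smooth operator-valued symbol, constant for large $|\xi|$. Therefore
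\[
\psi_0=\sum_{n=1}^NK_n\psi_0K_n^*+K_0\psi_0K_0+O(\ve)
\]
in operator norm. The last term contributes $O(\ve)\|Q\|_2^2=O(1)$. Since $K_0^2\le{\bf1}_{(C_1,\infty)}(L)$, the middle term contributes $O(1)$ by Proposition \ref{forb}.
\end{proof}

\subsection{One band}

Fix $n\le N$ and put $\varphi_n=\varphi(\xi_n^*+\cdot)$. By Theorem \ref{band},
\[
\lambda(\xi):=\lambda_n(\xi_n^*+\xi)-\lambda_n^*=\vartheta(\xi)^2,\qquad \vartheta\in C^\infty,\quad\vartheta(0)=0,\quad\vartheta'>0 .
\]
We change $\vartheta$, and with it $\lambda$, away from $\supp\varphi_n$, so that still $\vartheta'>0$ and $\vartheta(\xi)=\xi$ for large $|\xi|$. We continue the coefficients from a neighbourhood of $\supp\chi$ as functions bounded with all derivatives, keeping (\ref{normal}) and $\omega\ge c$. Put
\begin{equation}\label{B}
B=\omega^{1/2}\bigl(\lambda(\ve D_s)-q(s)\bigr)\omega^{1/2},\qquad q=\Lambda W-\lambda_n^* .
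\end{equation}

The construction below is one step of the usual adiabatic reduction (cf.\ \cite{I,BHR,Be}). Its point is that the first order term vanishes at the bottom of the band, as conjectured in \cite[(4.17)]{I}.

\begin{proposition}\label{inter}
There is an operator $\cJ:L^2(\bR)\to D(\cA)$ with $\|\cJ\|_{L^2\to L^2}\le C$ such that for $f\in C_0^\infty(I_1)$
\begin{align}
\|(\cA\cJ-\cJ B)f\|&\le C\ve^2\bigl(\|f'\|+\|f\|\bigr),\label{J1}\\
\|(\cJ^*\cJ-\varphi_n^2(\ve D_s))f\|&\le C\ve\|f\|.\label{J2}
\end{align}
Moreover, $\Tr(\psi_0K_n^*\chi E_-\chi K_n)=\Tr(\psi_0\cJ^*E_-\cJ)+O(1)$.
\end{proposition}

\begin{proof}
We use the Weyl $\ve$-quantization ${\rm Op}$ in $s$. Up to terms with a factor $\ve^2$ and polynomial growth, the symbol of (\ref{scaled}) is $a_0+\ve a_1$, where
\[
a_0=\omega(H(\xi)-\Lambda W),\qquad a_1=\sum_{j,k}\pi_j\,t\,\partial_1g^{jk}(0,s)\,\pi_k-\Lambda t\,\partial_1V(0,s),
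\]
and now $\pi_2=\xi-t^\nu/\nu$. Near $\supp\varphi$, the symbol of $\tilde B=e^{i\xi_n^*s/\ve}Be^{-i\xi_n^*s/\ve}$ is $b+O(\ve^2)$ with $b=\omega(\lambda_n(\xi)-\Lambda W)$.

Let $U=\varphi(\xi)\bigl(u_n(t,\xi)+\ve u^1(t,s)\bigr)$, where $u^1(\cdot,s)\in{\mathcal S}(\bR)$ is to be chosen. The symbol of $\cA\,{\rm Op}(U)-{\rm Op}(U)\tilde B$ is $\ve r_1+O(\ve^2)$, with
\[
r_1=\varphi\,\omega\bigl(H(\xi)-\lambda_n(\xi)\bigr)u^1+r_0,\qquad r_0=\varphi a_1u_n+\tfrac i2(\partial_sa_0+\partial_sb)\,\partial_\xi(\varphi u_n).
\]
The remainder is $O(\ve^2)$ in operator norm, since $U$ is Schwartz in $t$ and compactly supported in $\xi$.

We claim that $\langle r_0,u_n\rangle=0$ at $\xi=\xi_n^*$. The second term of $r_0$ contributes $i\,\partial_sb\,\langle\partial_\xi u_n,u_n\rangle=0$. In $\langle a_1u_n,u_n\rangle$ the terms with $j\ne k$ cancel, because $u_n$ is real. What remains is
\[
\int t\Bigl(\partial_1g^{11}\,(\partial_tu_n)^2+\partial_1g^{22}\,(t^\nu/\nu-\xi_n^*)^2u_n^2-\Lambda\,\partial_1V\,u_n^2\Bigr)dt ,
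\]
with coefficients taken at $(0,s)$. The potential $(t^\nu/\nu-\xi_n^*)^2$ is even; for odd $\nu$ this uses $\xi_n^*=0$. So the integrand is odd, and the claim follows.

Hence the reduced resolvent gives $u^1$ with $r_1(s,\xi_n^*)=0$. Then
\[
{\rm Op}(r_1)={\rm Op}\bigl(r_1/(\xi-\xi_n^*)\bigr)(\ve D_s-\xi_n^*)+O(\ve).
\]
Put $\cJ=\chi\,{\rm Op}(U)e^{i\xi_n^*s/\ve}$. On functions supported in $I_1$, the terms containing $1-\chi$ or derivatives of $\chi$ are $O(\ve^\infty)$. This proves (\ref{J1}) and (\ref{J2}). The last assertion holds because $\|\chi K_n\|_2=O(\ve^{-1/2})$ and $\|\cJ-\chi K_ne^{i\xi_n^*s/\ve}\|_2=O(\ve^{1/2})$.
\end{proof}

\section{Quantum dynamics}

\subsection{Statement. WKB states}

This section uses only the following assumptions, with $I=(-2,2)$.
\begin{itemize}
\item $\cA$ is a self-adjoint operator, $\cJ:L^2(\bR)\to D(\cA)$, $\|\cJ\|\le C$, and (\ref{J1}), (\ref{J2}) hold for $f\in C_0^\infty(I)$. Here $B=\omega^{1/2}(\lambda(\ve D_s)-q)\omega^{1/2}$, with $\lambda=\vartheta^2$ and $\omega$ as above.
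\item On $I$ we have
\begin{equation}\label{fact}
q=q_0p,\qquad |q|\le C,\qquad c\le q_0\le C,\qquad|q_0'|+|q_0''|\le C,
\end{equation}
where $q_0$ is smooth and $p$ is a real polynomial of degree at most $m$.
\item $\varphi_n=1$ near $\{\lambda\le1+\sup_I\max(q,0)\}$.
\end{itemize}
For real $\zeta\in C_0^\infty(I)$ put
\[
\cR(\zeta)=\|E_-\cJ\zeta\|_2^2-\frac1{2\pi\ve}\int\zeta(s)^2\mes\{\xi:\lambda(\xi)<q(s)\}\,ds .
\]

\begin{proposition}\label{oneD}
If $\supp\zeta\subset[-1,1]$ and $\|\zeta\|_{C^2}\le C$, then $|\cR(\zeta)|\le C'$, uniformly in $\ve$ and $p$.
\end{proposition}

For scalar pseudodifferential operators, estimates of this kind are due to Ivrii \cite[Section 4.4]{Ibook}. We take from \cite{I,Ibook} two ideas: the use of a scaling function, and propagation in one chosen direction of time. We give a direct proof, which needs only the accuracy (\ref{J1}), (\ref{J2}).

Let $I'\subset I$ be an interval of length at most $\ell\le1$. Let $S$ be real, and let $k=S'$ satisfy $|k^{(i)}|\le C\varrho\ell^{-i}$ on $I'$ for $i\le2$. For $a\in C_0^\infty(I')$ put
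\[
f=ae^{iS/\ve},\qquad\tn a=\sum_{i\le2}\ell^i\|a^{(i)}\|,\qquad\beta=\omega(\lambda(k)-q),\qquad v=\omega\lambda'(k).
\]

\begin{proposition}\label{WKB}
(i) If $\varrho\le C$, then
\begin{equation}\label{W1}
\bigl\|\cA\cJ f-\cJ\bigl[e^{iS/\ve}\bigl(\beta a-i\ve(va'+\tfrac12v'a)\bigr)\bigr]\bigr\|\le C(\ve\varrho+\ve^2\ell^{-2})\tn a .
\end{equation}
If also $\varphi_n=1$ near the range of $k$, then
\begin{equation}\label{W2}
\|(\cJ^*\cJ-1)f\|\le C(\ve+\ve^2\ell^{-2})\tn a .
\end{equation}
(ii) Let $\varrho\ge c\ve/\ell$. Suppose that $\pm\beta\ge b>0$ and $|\beta^{(i)}|\le Cb\ell^{-i}$ on $I'$ for $i\le2$. Then
\begin{equation}\label{W3}
\|E_\mp\cJ f\|\le C\frac{\ve\varrho}{\ell b}\tn a .
\end{equation}
\end{proposition}

\begin{proof}
Continue $k$ affinely outside $I'$. For $P(\xi)=\int\check P(y)e^{iy\xi}dy$ in $C_0^\infty$ we have $P(\ve D)f(s)=\int\check P(y)f(s+\ve y)\,dy$. Taylor's formula for $a$ and $S$ gives
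\begin{multline}\label{Taylor}
\bigl\|e^{-iS/\ve}P(\ve D)f-P(k)a+i\ve P'(k)a'+\tfrac{i\ve}2P''(k)k'a\bigr\|\\
\le C\ve^2\bigl(\|a''\|+\|k'\|_\infty\|a'\|+(\|k''\|_\infty+\|k'\|_\infty^2)\|a\|\bigr).
\end{multline}
For $P=\xi^2$ the left side equals $\ve^2\|a''\|$. Note that $\lambda-\xi^2\in C_0^\infty$. Apply (\ref{Taylor}) to $\lambda$ with amplitude $\omega^{1/2}a$, and to $\varphi_n^2$ with amplitude $a$. Together with (\ref{J1}), (\ref{J2}) this proves (i).

For (ii) we first note that
\begin{equation}\label{first}
\|(\cA\cJ-\cJ\beta)f\|\le C\ve\varrho\ell^{-1}\tn a .
\end{equation}
For $\varrho\le1$ this follows from (\ref{W1}), since $|v|\le C\varrho$ and $|v'|\le C\varrho/\ell$. For $\varrho\ge1$ we treat $\xi^2$ exactly, and for $\lambda-\xi^2$ we stop Taylor's formula one step earlier, with error $C\ve(\|a'\|+\|k'\|_\infty\|a\|)$.

Now apply Proposition \ref{quasi} to $\Phi(r)=\cJ(e^{-r|\beta|}f)$. Since $\tn{e^{-r|\beta|}a}\le C(1+rb)^2e^{-rb}\tn a$, estimate (\ref{first}) gives (\ref{W3}).
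\end{proof}

\subsection{Partition. Core and forbidden intervals}

Let $z_1,z_2,\dots$ be the complex roots of $p$, with multiplicity (none if $p=0$). Let $Z$ consist of $\pm1$ and the points $\operatorname{Re}z_k$. For $s\in[-1,1]$ put
\[
\ell_*(s)=\sup\bigl\{\ell\le1:\ \ell^2\max_{|s'-s|\le\ell}|p(s')|\le\ve^2\bigr\},\qquad\ell(s)=\max\bigl(\ell_*(s),\dist(s,Z)\bigr).
\]
Both functions are positive and $1$-Lipschitz. As in \cite[Section 1.4]{Ho}, cover $[-1,1]$ by intervals $\{|s-s_i|<\ell_i/4\}$ of bounded overlap, where $s_i\in[-1,1]$ and $\ell_i=\ell(s_i)$. Write $\zeta^2=\sum\zeta_i^2$, with real $\zeta_i$ supported in these intervals and $|\zeta_i^{(k)}|\le C\ell_i^{-k}$ for $k\le2$. Then $\cR(\zeta)=\sum\cR(\zeta_i)$. We call an interval a \emph{core\/} if $\ell_i=\ell_*(s_i)$, and \emph{regular\/} otherwise.

The number of cores is bounded. Indeed, a core has $|s_i-s_0|\le\ell_i$ for some $s_0\in Z\cap[-1,1]$. The maxima of $|p|$ on the intervals of radius $\ell_i$ about $s_i$ and about $s_0$ are comparable, so $\ell_i\asymp\ell_*(s_0)$. Bounded overlap then leaves $O(1)$ cores for each $s_0$. On a core, $|q^{(k)}|\le C\ve^2\ell_i^{-2-k}$ for $k\le2$.

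To a point $s\in[-1,1]\setminus Z$ we attach the local scales
\[
\ell=\dist(s,Z),\qquad\rho=|q(s)|^{1/2},\qquad\eta=\frac\ve{\ell\rho},\qquad T=\frac\ell\rho .
\]
All roots are at distance at least $\ell$ from $s$. So within distance $\ell/2$ of $s$ we have $|q|\asymp\rho^2$ and $|q^{(k)}|\le C\rho^2\ell^{-k}$, $k\le2$. At the centre of a regular interval $\ell=\ell_i>\ell_*(s_i)$, and therefore $\eta\le C$.

Cut $[-1,1]$ at the points of $Z$ and at the midpoints between neighbouring points of $Z$. On each piece $\ell=|s-s_0|$ for one $s_0\in Z$, and $|s-z_k|\asymp\ell+|s_0-z_k|$. Cut again where $\ell=|s_0-z_k|$. Then shrink each piece to the convex hull of the regular centres it contains. We obtain a bounded number of \emph{segments\/} $\{\ell_-\le\ell\le\ell_+\}$ which contain all regular centres. On each segment $q$ has a fixed sign, and
\begin{equation}\label{power}
|q|\asymp c_*\ell^{\,l}\qquad\text{for some }c_*>0,\ l\in\{0,\dots,m\}.
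\end{equation}
On a segment put
\[
J=\log(\ell_+/\ell_-),\qquad j=\min\bigl(\log(\ell/\ell_-),\log(\ell_+/\ell)\bigr).
\]
Since $\eta\le C$ at $\ell=\ell_-$, and $\ell_+\le1$, we have
\begin{equation}\label{small}
\ell+\eta\le Ce^{-j}.
\end{equation}
A segment contains $O(1+J)$ centres, and $O(1)$ of them have $j$ in a given unit interval.

\begin{proposition}\label{easy}
For a core, $|\cR(\zeta_i)|\le C$. For a regular interval on which $q<0$, $|\cR(\zeta_i)|\le C\eta$.
\end{proposition}

\begin{proof}
We have $\|E_-\cJ\zeta_i\|_2^2=(2\pi\ve)^{-1}\int\|E_-\cJ(\zeta_ie^{is\xi/\ve})\|^2d\xi$ and $\tn{\zeta_i}^2\le C\ell_i$.

On a core, use (\ref{W3}) with $\varrho=|\xi|$ and $b\asymp\xi^2$ for $|\xi|\ge C\ve/\ell_i$. The integrand is at most $C\ell_i\min(1,\ve^2\ell_i^{-2}\xi^{-2})$, so the trace is $O(1)$. The Weyl term is $O(1)$ too.

In the second case the Weyl term vanishes. Use (\ref{W3}) with $\varrho=|\xi|+\rho$ and $b\asymp\varrho^2$. The trace is at most $C\ve\ell^{-1}\int(|\xi|+\rho)^{-2}d\xi\le C\eta$.
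\end{proof}

\subsection{Allowed intervals. I}

Consider a regular interval on which $q>0$, and let $\ell,\rho,\eta,T,j$ refer to its centre. The roots $k_\pm=\vartheta^{-1}(\pm\sqrt q)$ of $\lambda(k)=q$ satisfy $\pm k_\pm\asymp\rho$ and $|k_\pm^{(i)}|\le C\rho\ell^{-i}$, $i\le2$. Define
\[
S_+'=k_+,\qquad y'=\frac{k_+-k_-}{\rho\ell}\asymp\frac1\ell,\qquad F_\theta=\zeta_i\sqrt{y'}\,e^{iS_+/\ve+i\theta y}\quad(\theta\in\bR).
\]
The momentum of $F_\theta$ is $k_\theta=k_++\eta\theta(k_+-k_-)$. It equals $k_+$ for $\theta=0$ and $k_-$ for $\theta=-1/\eta$. Put $d(\theta)=\min(|\theta|,|\theta+1/\eta|)$ and
\[
\Delta(\theta)=\begin{cases}-\|E_+\cJ F_\theta\|^2,&-1/\eta<\theta<0,\\ \hphantom{-}\|E_-\cJ F_\theta\|^2,&\text{otherwise}.\end{cases}
\]

\begin{proposition}\label{rough}
We have $|\Delta(\theta)|\le C(1+d(\theta))^{-2}$ and
\begin{equation}\label{RD}
\cR(\zeta_i)=\frac1{2\pi}\int\Delta(\theta)\,d\theta+O(\ell+\eta).
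\end{equation}
In particular $|\cR(\zeta_i)|\le C$.
\end{proposition}

\begin{proof}
Factorizing $\vartheta(k_\theta)^2-q$ we get
\[
\beta=\omega(\lambda(k_\theta)-q)=\omega\,\eta\theta(1+\eta\theta)(k_+-k_-)^2Q,
\]
where $Q\asymp1$ is a product of two divided differences of $\vartheta$. Put $\varrho=\rho(1+\eta d)$. Then $|\beta|\asymp d\,\ve\varrho/\ell$, and $\beta<0$ exactly for $-1/\eta<\theta<0$. The bounds $|\beta^{(i)}|\le C|\beta|\ell^{-i}$, $i\le2$, follow from the factorization if $\eta d\le1$. If $\eta d\ge1$, then $|\beta|\asymp\varrho^2$, and they follow from $|\lambda'(k)|\le C|k|$, $|\lambda''|\le C$. So (\ref{W3}) and $\|\cJ F_\theta\|\le C$ give the first assertion.

Let $n_0=\int\zeta_i^2y'\,ds$. By Plancherel's formula in the variable $y$,
\[
\|E_-\cJ\zeta_i\|_2^2=\frac1{2\pi}\int\|E_-\cJ F_\theta\|^2\,d\theta ,
\]
while the Weyl term equals $n_0/(2\pi\eta)$. By (\ref{W2}),
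\begin{equation}\label{norm}
\|\cJ F_\theta\|^2=n_0+O\bigl(\eta(\ell+\eta)\bigr)\qquad\text{for }-1-c\le\eta\theta\le c .
\end{equation}
This gives (\ref{RD}).
\end{proof}

Summing this estimate would lose a logarithm. To avoid the loss we follow wave packets for times much longer than $T$.

\subsection{Allowed intervals. II}

We need a smoothing inequality of Esseen's type \cite{Es}. Let $\mathfrak m$ be a finite positive measure on $\bR$, $\hat{\mathfrak m}(r)=\int e^{-irx}d\mathfrak m(x)$, and $\sign0=1$. Then for every $T_1>0$
\begin{equation}\label{Ess}
\Bigl|\int\sign x\,d\mathfrak m\Bigr|\le C\int_0^{T_1}|\operatorname{Im}\hat{\mathfrak m}(r)|\frac{dr}r+\frac C{T_1}\int_0^{T_1}|\hat{\mathfrak m}(r)|\,dr .
\end{equation}
To prove it, take an even Schwartz function $\kappa\ge0$ with $\int\kappa=1$ and $\supp\hat\kappa\subset[-1,1]$. Then $(\sign*\kappa)(T_1x)=\frac2\pi\int_0^{T_1}\hat\kappa(r/T_1)\,r^{-1}\sin(rx)\,dr$, which gives the first term. Also $|\sign-\sign*\kappa|\le C\kappa*(1+x^2)^{-1}$. The Fourier transform of this majorant is bounded and supported in $[-1,1]$, which gives the second term.

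\begin{proposition}\label{fine}
For a regular interval on which $q>0$,
\[
|\cR(\zeta_i)|\le C(1+j)^{-2}+C(1+J)^{-1}.
\]
\end{proposition}

\begin{proof}
By Proposition \ref{rough} we may assume that $j$ is large. Put
\[
\Theta=j^2,\qquad R=\min(j^2,c_1J),
\]
with a small constant $c_1$. Since $J\ge2j$, we have $R\ge1$. We write $\epsilon_j$ for any quantity bounded by $Cj^Ke^{-j/2}$. The functions $k_+$, $S_+$ and $v=\omega\lambda'(k_+)$ are defined on the whole segment, and $|v|\asymp\sqrt q$.

\smallskip\noindent
(i) \emph{Classical dynamics.} Consider the trajectories of $ds/dr=v(s)$ which start in our interval. A tilde marks the local scales at the current point. We claim that in one of the two time directions
\begin{equation}\label{traj}
\tilde\jmath\ge j/2,\qquad cT\le\tilde T\le CRT\qquad\text{for }|r|\le RT .
\end{equation}
Indeed, $|d\log\tilde\ell/dr|\asymp1/\tilde T$, and $\tilde T\asymp c_*^{-1/2}\tilde\ell^{\,1-l/2}$ by (\ref{power}). If $l\ne2$, the last expression changes with speed $\asymp1$, and we take the direction in which it grows. Then $\log\tilde\ell$ changes by at most $2\log(CR)\le j/4$. If $l=2$, then $\tilde T\asymp T$, and we move towards the end of the segment which is farther away in the variable $\log\ell$. Then $\log\tilde\ell$ changes by at most $CR\le J/8$. In both cases (\ref{traj}) holds.

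\smallskip\noindent
(ii) \emph{Wave packets.} Let $f=ae^{iS_+/\ve}$, where $a$ is \emph{real}, is supported in a subinterval of our interval of length at most $C\ell/\Theta$, and satisfies $|a^{(k)}|\le C(\Theta/\ell)^{k+1/2}$ for $k\le2$. Put ${\mathcal T}=\frac12\cJ^*(E_--E_+)\cJ$. We claim that
\begin{equation}\label{half}
|\langle{\mathcal T}f,f\rangle|\le\frac C{R\Theta}+\epsilon_j .
\end{equation}

Let $\tau'=1/v$, and write $a=|v|^{-1/2}\alpha(\tau(s))$. Put
\[
a_r=|v|^{-1/2}\alpha(\tau(s)-r),\qquad f_r=a_re^{iS_+/\ve}.
\]
Then $\partial_ra_r+va_r'+\frac12v'a_r=0$. The product $\langle f_r,f\rangle$ is real and bounded, and it vanishes for $|r|\ge CT/\Theta$. Also $\|f_r-f\|\le C\Theta|r|/T$.

For $r$ as in (\ref{traj}), the support of $a_r$ has length at most $C\tilde\ell/\Theta$, and $\tn{a_r}\le C(R\Theta)^2$ in the scale $\tilde\ell$. Now $\beta=0$, so (\ref{W1}), (\ref{small}) and (\ref{traj}) give
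\[
\|(\ve^{-1}\cA-i\partial_r)\cJ f_r\|\le C(R\Theta)^2(\tilde\rho+\ve\tilde\ell^{-2})=C(R\Theta)^2\frac{\tilde\ell+\tilde\eta}{\tilde T}\le\frac{\epsilon_j}T .
\]
By (\ref{W2}), the function $f^\sharp=(\cJ^*\cJ-1)f$ has norm $\epsilon_j$. Let $\mathfrak m$ be the spectral measure of $\cA/\ve$ in the state $\cJ f$. Duhamel's formula gives
\[
\hat{\mathfrak m}(r)=\langle f_r,f\rangle+\langle f,f^\sharp\rangle+\langle f_r-f,f^\sharp\rangle+O(\epsilon_j|r|/T).
\]
The first two terms are real. Hence
\[
|\operatorname{Im}\hat{\mathfrak m}(r)|\le\epsilon_j|r|/T,\qquad|\hat{\mathfrak m}(r)|\le C\,{\bf1}_{\{|r|\le CT/\Theta\}}+\epsilon_j .
\]
Since $\hat{\mathfrak m}(-r)=\overline{\hat{\mathfrak m}(r)}$, these bounds hold for $|r|\le RT$ in both directions. So (\ref{Ess}) with $T_1=RT$ gives (\ref{half}).

\smallskip\noindent
(iii) \emph{Averaging.} Take a real even $\phi\in C_0^\infty(\bR)$ with $\int\phi=1$. Put
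\[
f^{y_0}=\Theta^{1/2}\phi\bigl(\Theta(y-y_0)\bigr)F_0,\qquad y_0\in\bR .
\]
These are packets as in (ii), and they vanish for $y_0$ outside an interval of bounded length. We have $\Theta^{1/2}f^{y_0}=(2\pi)^{-1}\int\hat\phi(\theta/\Theta)e^{-i\theta y_0}F_\theta\,d\theta$. By Plancherel's formula and (\ref{half}),
\[
\frac1{2\pi}\int|\hat\phi(\theta/\Theta)|^2\langle{\mathcal T}F_\theta,F_\theta\rangle\,d\theta=\Theta\int\langle{\mathcal T}f^{y_0},f^{y_0}\rangle\,dy_0=O(R^{-1}+\epsilon_j).
\]
For $0<|\theta|\le c/\eta$, (\ref{norm}) gives $\langle{\mathcal T}F_\theta,F_\theta\rangle=\Delta(\theta)-\frac12n_0\sign\theta+O(\epsilon_j)$. The term with $\sign\theta$ integrates to zero. The region $|\theta|>c/\eta$ contributes $O(\Theta^2\eta)$. Therefore
\[
\int|\hat\phi(\theta/\Theta)|^2\Delta(\theta)\,d\theta=O(R^{-1}+\epsilon_j).
\]
The same argument with $k_-$ in place of $k_+$ gives this estimate for the weight $|\hat\phi((\theta+1/\eta)/\Theta)|^2$. The sum of the two weights differs from $1$ by at most $C\min(1,d^2/\Theta^2)+\epsilon_j$. Since $|\Delta|\le C(1+d)^{-2}$, we obtain
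\[
\int\Delta\,d\theta=O(R^{-1}+\Theta^{-1}+\epsilon_j).
\]
It remains to use (\ref{RD}) and (\ref{small}).
\end{proof}

\begin{proof}[Proof of Proposition \ref{oneD}]
There are $O(1)$ cores and $O(1)$ segments. On each segment the bounds of Propositions \ref{easy} and \ref{fine} have a bounded sum, by (\ref{small}) and the count of centres which follows it.
\end{proof}

\section{Calculations}

\subsection{Principal part}

\begin{proposition}\label{princ}
For $\Lambda\asymp1$,
\[
\cR^*=\Bigl|\int e(x,x,0)\psi\,dx-\int{\mathcal N}\psi_0\,ds\Bigr|+O(1).
\]
\end{proposition}

\begin{proof}
We must show that $\int\cE^\MW\psi\,dx-\int\cE_0^\MW\psi_0\,dx=O(1)$. Put $\tilde W=V\sqrt g$, so that $\tilde W(0,s)=W(s)$. Then
\[
\cE^\MW dx=\frac1{2\pi\ve}\sum_{j\ge0}{\bf1}\bigl\{(2j+1)|t|^{\nu-1}<\Lambda\tilde W(\ve t,s)\bigr\}\,|t|^{\nu-1}\,dt\,ds ,
\]
and $\cE_0^\MW$ is obtained by replacing $\tilde W$ by $W$. In both sums the $j$-th term is supported in $|t|\le t_j=C(2j+1)^{-1/(\nu-1)}$. There $\tilde W-W$ and $\psi-\psi_0$ are $O(\ve)$. For fixed $s$, the two indicators differ only if $|t|^{\nu-1}$ lies in an interval of length $C\ve/(2j+1)$. So the contributions of the $j$-th terms differ by at most $Ct_j/(2j+1)$, which is summable.
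\end{proof}

\subsection{Proof of Theorem \ref{main}}

By Propositions \ref{sep}, \ref{inter} and \ref{princ}, it suffices to estimate, for each $n\le N$,
\begin{equation}\label{goal}
\Tr(\psi_0\cJ^*E_-\cJ)-\frac1{2\pi\ve}\int\psi_0(s)\mes\{\lambda<q(s)\}\,ds .
\end{equation}
Given a small $\ell_0$, take $\sum\chi_i^2=1$ on $\supp\psi_0$, with $O(1/\ell_0)$ functions $\chi_i$ supported in intervals of radius $\ell_0$ and satisfying $|\chi_i^{(k)}|\le C_k\ell_0^{-k}$. For a large constant $C$,
\[
\psi_0=\sum_i\Bigl(\bigl(\chi_i\sqrt{C+\psi_0}\bigr)^2-\bigl(\chi_i\sqrt C\bigr)^2\Bigr).
\]
Rescale each interval unitarily to $[-1,1]$. This replaces $\ve$ by $\ve'=\ve/\ell_0$ and preserves (\ref{J1}), (\ref{J2}) with $\ve'$ in place of $\ve$. So (\ref{goal}) is a sum of $O(1/\ell_0)$ terms of the form $\pm\cR(\zeta)$.

\smallskip\noindent
(i) If $W$ is constant, then (\ref{fact}) holds with $q_0=1$. Otherwise, the admissible values of $\Lambda$ satisfying (\ref{weak}) form a compact set. For these values, $q=\Lambda W-\lambda_n^*$ vanishes to order at most $m$ at each point of $I_1$. By the Malgrange preparation theorem \cite[Theorem 7.5.5]{Ho}, locally in $(s,\Lambda)$ the function $q$ is a polynomial in $s$ of degree at most $m$ times a smooth non-vanishing function. By compactness, (\ref{fact}) holds uniformly on all rescaled intervals, with a fixed $\ell_0$. Proposition \ref{oneD} shows that (\ref{goal}) is $O(1)$. A non-constant analytic $W$ satisfies (\ref{type}) on $I_1$ for some $m$ and $\epsilon_0$, so this case is included.

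\smallskip\noindent
(ii) Take any $m$ and put $\ell_0=\ve^{2/(m+3)}$. On each doubled interval replace $q$ by its Taylor polynomial $p$ of degree $m$. Then
\[
|q-p|\le C\ell_0^{m+1}=C\ve'^2 ,
\]
so (\ref{J1}) remains valid. The function $q\mapsto\mes\{\lambda<q\}$ is H\"older continuous of order $\frac12$, so the Weyl term of each interval changes by $O(1)$. Proposition \ref{oneD} now bounds (\ref{goal}) by $C/\ell_0\le Ch^{-2/(m+3)}$. Since $m$ is arbitrary, the theorem is proved.\qed

\section{Optimality}

We prove Theorem \ref{sharp}. The idea is to place many identical shallow wells along $\Sigma$. They make the counting function jump while the principal part changes much less.

\subsection{The operator}

Let $X=(-1,1)\times(\bR/2\pi{\mathbb Z})$, identified with a planar annulus by an area-preserving map. Let
\[
2A=h^2D_1^2+(hD_2-\mu x_1^\nu/\nu)^2-W(x_2),\qquad |W-1|\le\tfrac14,
\]
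with the Dirichlet condition. Then $\cA=L-\Lambda W$. We use $\ve,\Lambda$ as parameters, so that $h=\ve\Lambda^{-1/2}$ and $\mu h^\nu=\Lambda^{-(\nu+1)/2}$.

Fix $n$ so large that $\lambda_*=\lambda_n^*$ satisfies $(\lambda_*/2)^{-(\nu+1)/2}\le\epsilon$. We consider $\Lambda\in[\lambda_*/2,2\lambda_*]$. Let ${\mathsf N}(\Lambda)$ be the number of negative eigenvalues of $\cA$. It equals the number of eigenvalues of $W^{-1/2}LW^{-1/2}$ below $\Lambda$. Put ${\mathsf N}_0(\Lambda)=\int{\mathcal N}\,ds$. By Theorem \ref{band},
\begin{equation}\label{holder}
|{\mathsf N}_0(\Lambda)-{\mathsf N}_0(\Lambda')|\le C_2\ve^{-1}|\Lambda-\Lambda'|^{1/2},
\end{equation}
with $C_2$ independent of $W$.

Comparison with the full cylinder and Fourier series in $s$ give ${\mathsf N}\le C/\ve$. By (\ref{conf}), a normalized eigenfunction with negative eigenvalue has mass $O(\ve)$ in $\{|x_1|\ge\frac14\}$. Choose $\psi_1,\psi_2$, each supported in a coordinate rectangle, with $\psi_1+\psi_2=1$ for $|x_1|\le\frac14$. Then Proposition \ref{princ} gives
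\begin{equation}\label{glob}
|{\mathsf N}-{\mathsf N}_0|\le\cR^*(\psi_1)+\cR^*(\psi_2)+C .
\end{equation}

\subsection{Construction of the potential}

Put $b=\frac12\lambda_n''(\xi_n^*)$. For $j\ge3$ choose disjoint arcs of lengths $d_j=2^{-j}$, and numbers $\eta_j>0$ with $C_2\sqrt{8\eta_j}\le d_j/2$.

Fix $f\in C_0^\infty(0,1)$ which is positive on $(\frac14,\frac34)$ and zero elsewhere. Let $U_j=-b\,\chi_jf''/f$, where $\chi_j\in C_0^\infty((\frac14,\frac34);[0,1])$ equals $1$ on a sufficiently large subinterval. Then $U_j\in C_0^\infty(0,1)$ and
\begin{equation}\label{zero}
\|bf''+U_jf\|\le\eta_j\|f\|.
\end{equation}
Let $\ve_j$ be small, $\ell_j=\ve_j^{1/j}$, and $M_j=\lfloor d_j/\ell_j\rfloor$. Place $M_j$ disjoint intervals $(s_{ji},s_{ji}+\ell_j)$ in the $j$-th arc, and put
\[
W(s)=1+\frac1{\lambda_*}\sum_{j\ge3}\Bigl(\frac{\ve_j}{\ell_j}\Bigr)^2\sum_{i\le M_j}U_j\Bigl(\frac{s-s_{ji}}{\ell_j}\Bigr).
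\]
The $C^j$-norm of the $j$-th term is at most $C_j\ve_j^{1-2/j}$. We take $\ve_j$ so small that this is at most $2^{-j}$. Then $W$ is smooth and $|W-1|\le\frac14$. The further smallness conditions on $\ve_j$ below do not depend on the other arcs.

Fix $j$, and write $\ve=\ve_j$, $\ell=\ell_j$. Let $\chi\in C_0^\infty(-1,1)$ equal $1$ near $0$, and put
\[
\Phi_i=\chi(x_1)e^{i\xi_n^*s/\ve}\sum_{k=0}^2\frac1{k!}\,\partial_\xi^ku_n(t,\xi_n^*)\,(\ve D_s)^k\Bigl[f\Bigl(\frac{s-s_{ji}}\ell\Bigr)\Bigr].
\]
As polynomials in $\xi$ with Schwartz coefficients,
\[
\bigl(H(\xi_n^*+\xi)-\lambda_*\bigr)\sum_{k\le2}\frac{\xi^k}{k!}\partial_\xi^ku_n(t,\xi_n^*)\equiv b\,\xi^2u_n(t,\xi_n^*)\pmod{\xi^3}.
\]
Together with (\ref{zero}) this gives, for small $\ve_j$,
\[
\|(L-\lambda_*W)\Phi_i\|\le(\eta_j+C_j\ve/\ell)(\ve/\ell)^2\|\Phi_i\|\le2\eta_j(\ve/\ell)^2\|\Phi_i\|.
\]
The functions $\Phi_i$ have disjoint supports. So on the $M_j$-dimensional span of the $W^{1/2}\Phi_i$ the operator $W^{-1/2}LW^{-1/2}-\lambda_*$ has norm at most $3\eta_j(\ve/\ell)^2$. Put $\Lambda_\pm=\lambda_*\pm4\eta_j(\ve/\ell)^2$. By the spectral theorem and (\ref{holder}),
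\[
{\mathsf N}(\Lambda_+)-{\mathsf N}(\Lambda_-)\ge M_j,\qquad{\mathsf N}_0(\Lambda_+)-{\mathsf N}_0(\Lambda_-)\le\frac{d_j}{2\ell_j}.
\]
Hence $|{\mathsf N}-{\mathsf N}_0|\ge d_j/(4\ell_j)-1$ for one of the values $\Lambda_\pm$. This value and $\ve_j$ define $(h_j,\mu_j)$.

Since $\Xi$ grows more slowly than any power, we can take $\ve_j$ so small that $d_j\ve_j^{-1/j}\ge j\bigl(1+\Xi(\ve_j\Lambda_\pm^{-1/2})\bigr)$ for both signs. By (\ref{glob}), for one of the functions $\psi_1,\psi_2$ and for infinitely many $j$,
\[
\cR^*\ge\frac j8\bigl(1+\Xi(h_j)\bigr)-C\ge\Xi(h_j).
\]
This proves Theorem \ref{sharp}.\qed

\end{document}
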